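\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lin}{\lambda^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Inverse parameter-dependent Preisach operator:\\ optimal bounds and a criterion for invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
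\maketitle

\begin{abstract}
Models of piezoelectric materials with temperature-dependent hysteresis require the inversion of a Preisach operator whose density changes in time. If the density is nonnegative and has a majorant of total mass $M$ depending only on the memory variable, then the identity plus this operator is known to have an inverse with Lipschitz constant $\e^M$ on right-continuous regulated functions. We show that the best constant is $1+M$ for $M\le1$ and $2\e^{(M-1)/2}$ for $M\ge1$. We also prove that the existence and continuity of the inverse require neither a majorant nor Lipschitz dependence on the parameter. A continuous parameter-dependent operator of Preisach type is invertible for all initial states if and only if it is so for each frozen value of the parameter. Finally, the regularity estimates for the inverse are shown to hold with constant one.
\end{abstract}
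\noindent
{\it Key words:} Hysteresis, Preisach operator, inverse operator, optimal Lipschitz constant, regulated function.

\noindent
{\it MSC(2020):} 34C55, 47J40, 26A45

\section*{Introduction}

The Preisach model \cite{pr} describes hysteresis as a superposition of elementary memory elements weighted by a density. Its inverse is needed whenever hysteresis is to be compensated, or a constitutive law is to be solved for its input. The inverse is explicit for Prandtl-Ishlinskii operators \cite{mathz}, including some with time-dependent thresholds \cite{akm}. For general densities, the basic theory is due to Brokate and Visintin \cite{bv}. It shows in particular that $(I+\cP)^{-1}$ has Lipschitz constant $2$ in the sup-norm when the Preisach operator $\cP$ has a nonnegative density.

The situation changes if the density $\psi(\bu,r,v)$ depends on a parameter function $\bu(t)$. The equation to be solved for $q$ is then
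\begin{equation}\label{eq}
q(t)+\cP(\bu)[q](t)=w(t),\qquad t\in[0,T].
\end{equation}
Assume that $0\le\psi(\bu,r,v)\le\mu(r)$ and put $M=\int_0^\infty\mu(r)\dd r$. Kaltenbacher and Krej\v{c}\'{\i} \cite{KK} obtained the Lipschitz constant $\e^M$ when the parameter enters as a scalar factor. Krej\v{c}\'{\i} and Monteiro \cite[Theorem 4.7]{KM} treated an arbitrary Lipschitz dependence on $\bu$, measured by a constant $M_1$. They proved that \eqref{eq} is solvable in the space of right-continuous regulated functions and that
\begin{equation}\label{old}
|q(t)-\hat q(t)|\le \e^M\big(|w-\hat w|_{[0,t]}+M_1\|\bu-\hat\bu\|_{[0,t]}\big).
\end{equation}
We know of no later improvement of this estimate. Here we prove that $\e^M$ can be replaced by
\begin{equation}\label{C}
C(M)=\begin{cases}1+M&\text{for } 0\le M\le1,\\[1mm] 2\e^{(M-1)/2}&\text{for } M\ge1,\end{cases}
\end{equation}
and that no smaller constant works, whatever the majorant $\mu$. Thus the exponential growth is real, but its rate is one half of that in \eqref{old}. In the setting of \cite{KK} the best constant turns out to be $1+M$ for all $M$. If $\mu$ bounds only the parameter-dependent part of the density, the best constant is $2\e^M$.

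We also determine exactly when the inverse exists. For any continuous operator of Preisach type, the problem is well posed for all initial states if and only if every hysteresis branch is a bijection of $\R$. In particular, \eqref{eq} is well posed for every nonnegative, locally integrable density that depends continuously on the parameter.

We work with the memory curves of the family of play operators, as in \cite{max,book,bs}. The approximation by step functions is taken from \cite{KM}. The proofs in \cite{KK,KM} use the fact that a growing error at one memory level forces errors of the same sign at all lower levels. Our estimates start from the same observation, but keep track of the signs at the higher levels as well.

The plan is the following. Section \ref{phys} recalls where Eq.~\eqref{eq} comes from. Section \ref{play} deals with memory curves and contains the geometric lemma behind uniqueness. The operators are defined in Section \ref{prei}, and the criterion for invertibility is proved in Section \ref{inve}. The main estimate is established in Section \ref{lips}, and its optimality in Section \ref{opti}. Section \ref{regu} treats the regularity of solutions.

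\section{Physical motivation}\label{phys}

In the piezoelectricity model of \cite{KK,KK18}, the polarization is $P=\cP[q]$. The internal variable $q$ is linked to the electric field $E$ and the strain $\eps$ by $f(\eps)q=E-\alpha(\eps)P$, where $f>0$ and the feedback coefficient $\alpha$ are material functions. If the density depends on the temperature $\theta$, as in \cite{KM,rod}, one has to solve
\begin{equation}\label{piezo}
q+\frac{\alpha(\eps)}{f(\eps)}\,\cP(\theta)[q]=\frac{E}{f(\eps)}.
\end{equation}
This is \eqref{eq} with $\bu=(\alpha(\eps)/f(\eps),\theta)$. The Lipschitz constant of the inverse tells us how much an error in the data can be amplified in $q$. For $\alpha\ge0$, our results show that the worst amplification grows linearly with the strength of the feedback in isothermal processes. It can grow exponentially if the temperature moves the density around the Preisach plane. Negative values of $\alpha$ lead to negative densities, to which the criterion of Section \ref{inve} still applies.

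\section{The play operator and its memory curves}\label{play}

Let $G_R[0,T]$ be the Banach space of right-continuous functions $q:[0,T]\to\R$ having a finite left limit $q(t-)$ at each $t\in(0,T]$. We write $|q|_{[s,t]}$ for the supremum of $|q|$ over $[s,t]$, and $\osc_I q$ for the diameter of $q(I)$. For functions in $G_R([0,T];\R^L)$ we use analogous notation, with the Euclidean norm $\|\cdot\|$. By a \emph{step function} we mean a function which, for some division $0=s_0<\dots<s_N=T$, has a constant value $q_n$ on each $[s_n,s_{n+1})$ and a value $q_N$ at $T$. Step functions are dense in $G_R[0,T]$.

Let $\Lambda(R)$ be the set of $1$-Lipschitz functions $\lambda:[0,\infty)\to\R$ vanishing on $[R,\infty)$. It is convex, and compact in the sup-norm $|\cdot|_\infty$. The elements of $\Lambda=\bigcup_{R>0}\Lambda(R)$ are called \emph{memory curves}. For each of them,
\begin{equation}\label{mono}
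\lambda(r)+r\ \text{ is nondecreasing},\qquad \lambda(r)-r\ \text{ is nonincreasing}.
\end{equation}
When the input moves to the value $x$, the curve $\lambda$ is replaced by
\begin{equation}\label{Pi}
(\Pi_x\lambda)(r)=\max\big\{x-r,\ \min\{\lambda(r),x+r\}\big\}.
\end{equation}
This expression is nondecreasing in $x$, and $\Pi_x$ maps $\Lambda(R)$ into itself for $|x|\le R$. Moreover,
\[
(\Pi_x\lambda)(0)=x,\qquad \Pi_{\lambda(0)}\lambda=\lambda,\qquad
|\Pi_x\lambda-\Pi_y\kappa|_\infty\le\max\{|x-y|,|\lambda-\kappa|_\infty\}.
\]
For $x\ge\lambda(0)$ we simply have $(\Pi_x\lambda)(r)=\max\{\lambda(r),x-r\}$.

Fix an initial memory curve $\lin\in\Lambda$. For a step function $q$ we put
\[
\lambda^{-1}=\lin,\qquad \lambda^n=\Pi_{q_n}\lambda^{n-1}\quad(n=0,\dots,N),
\]
and we let $t\mapsto\lambda_t$ be the step function with values $\lambda^n$. Two inputs $q,\hat q$ satisfy $|\lambda_t-\hat\lambda_t|_\infty\le|q-\hat q|_{[0,t]}$, so the definition extends by continuity to all $q\in G_R[0,T]$. The resulting map $t\mapsto\lambda_t$ is right-continuous, has left limits, and takes values in some $\Lambda(R)$. With the convention $\lambda_{0-}=\lin$, it satisfies
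\begin{equation}\label{jump}
\lambda_t(0)=q(t),\qquad \lambda_t=\Pi_{q(t)}\lambda_{t-}.
\end{equation}
The function $t\mapsto\lambda_t(r)$ is the output of the play operator with threshold $r$. For $\lin=0$ it coincides with the one defined in \cite{KM} by a Kurzweil-Stieltjes variational inequality, since both are continuous in $q$ and are given by \eqref{Pi} on step functions. Whenever we compare two inputs, they have the same initial memory.

The first two lemmas are standard forms of the memory erasure rules, cf.\ \cite{book,bs}.

\begin{lemma}\label{erase}
Let $\lambda,\kappa\in\Lambda$ coincide on $[\rho,\infty)$, where $\rho>0$, and put $J=[\lambda(\rho)-\rho,\lambda(\rho)+\rho]$. If $x\in J$, then $\Pi_x\lambda=\lambda$ on $[\rho,\infty)$. If $x$ is not an interior point of $J$, then $\Pi_x\lambda=\Pi_x\kappa$.
\end{lemma}

\begin{proof}
For $x\in J$ and $r\ge\rho$ we have $|x-\lambda(r)|\le r$ by \eqref{mono}, which gives the first assertion. If $x\ge\lambda(\rho)+\rho$, then $\lambda(r),\kappa(r)\le x-r$ on $[0,\rho]$, so both updated curves equal $x-r$ there. They also agree on $[\rho,\infty)$. The case $x\le\lambda(\rho)-\rho$ is symmetric.
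\end{proof}

\begin{lemma}\label{sand}
Let $q\in G_R[0,T]$ and $a\le q\le b$ on $[s,t]$. Then
\begin{equation}\label{sandw}
\min\{\lambda_s(r),a+r\}\le\lambda_t(r)\le\max\{\lambda_s(r),b-r\}\qquad\text{for } r\ge0.
\end{equation}
If all values of $q$ on $[s,t]$ lie between $q(s)$ and $q(t)$, then $\lambda_t=\Pi_{q(t)}\lambda_s$.
\end{lemma}

\begin{proof}
For $x\in[a,b]$ we have $\min\{\lambda(r),a+r\}\le(\Pi_x\lambda)(r)\le\max\{\lambda(r),b-r\}$. Iteration gives \eqref{sandw} for step functions, and the general case follows by approximation. Now let, say, $a=q(s)\le q(t)=b$. Then $\lambda_s(r)\le a+r$, so that $\lambda_t\ge\lambda_s$. Also $\lambda_t(r)\ge b-r$, because $\lambda_t(0)=b$. Hence the upper bound in \eqref{sandw} is attained.
\end{proof}

The next lemma says that two different inputs must at some moment occupy different points of one and the same branch. It will replace Lipschitz estimates in the proof of uniqueness. By an \emph{instant} $\tau$ we mean either a time $t\in[0,T]$ or a symbol $t-$ with $t\in(0,T]$.

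\begin{lemma}\label{branch}
Let $q,\hat q\in G_R[0,T]$ and $q\ne\hat q$. Then there exist an instant $\tau$, a curve $\kappa\in\Lambda$, and numbers $x\ne\hat x$ such that $\lambda_\tau=\Pi_x\kappa$ and $\hat\lambda_\tau=\Pi_{\hat x}\kappa$.
\end{lemma}

\begin{proof}
Memory curves are continuous, so there is $\rho>0$ for which the set
\[
D=\{t\in[0,T]:\ \lambda_t(r)\ne\hat\lambda_t(r)\text{ for some } r\ge\rho\}
\]
is nonempty. Put $t_0=\inf D$. Then $\lambda_{t_0-}=\hat\lambda_{t_0-}$ on $[\rho,\infty)$.

Assume first that $t_0\in D$. By \eqref{jump} and Lemma \ref{erase}, one of the numbers $x=q(t_0)$, $\hat x=\hat q(t_0)$ lies outside the interval $J$ associated with $\lambda_{t_0-}$. Let it be $x$. The same lemma gives $\lambda_{t_0}=\Pi_x\hat\lambda_{t_0-}$, while $\hat\lambda_{t_0}=\Pi_{\hat x}\hat\lambda_{t_0-}$. These two curves differ, so $x\ne\hat x$, and we are done.

Assume now that $t_0\notin D$, so that $D$ accumulates at $t_0$ from the right. The interval $[a,b]=[\lambda_{t_0}(\rho)-\rho,\lambda_{t_0}(\rho)+\rho]$ contains $q(t_0)$ and $\hat q(t_0)$. By \eqref{mono} and \eqref{sandw}, neither memory curve changes on $[\rho,\infty)$ as long as both inputs stay in $[a,b]$. By right-continuity, one of the values $q(t_0)$, $\hat q(t_0)$ must therefore be an endpoint. Exchanging the inputs and changing all signs if necessary, we may assume that $q(t_0)=b$. Lemma \ref{erase} yields
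\[
\lambda_{t_0}=\Pi_b\lambda_{t_0}=\Pi_b\hat\lambda_{t_0}.
\]
If $\hat q(t_0)\ne b$, the assertion holds with $\tau=t_0$ and $\kappa=\hat\lambda_{t_0}$.

There remains the case $\hat q(t_0)=b$. Then $\lambda_{t_0}=\hat\lambda_{t_0}=:\ell$, and $\ell(r)=b-r$ on $[0,\rho]$. Choose $t_1\in D$ so close to $t_0$ that $|q-b|\le\rho$ and $|\hat q-b|\le\rho$ on $[t_0,t_1]$. Put $Q(t)=\sup_{[t_0,t]}q$. We claim that for $t\in[t_0,t_1]$,
\begin{equation}\label{record}
\lambda_t(r)\le\max\{\ell(r),Q(t)-r\}\quad\text{for } r\ge0,\qquad\text{with equality for } r\ge\rho.
\end{equation}
The inequality is part of \eqref{sandw}. For $r\ge\rho$ and $s\in[t_0,t]$ it implies $\lambda_s(r)\le b-\rho+r$. The lower bound in \eqref{sandw}, applied on $[s,t]$, then gives $\lambda_t(r)\ge\lambda_s(r)$. Hence $\lambda_t(r)\ge\ell(r)$ and $\lambda_t(r)\ge q(s)-r$ for all such $s$, which proves \eqref{record}.

The same formula holds for $\hat\lambda_t$, with $\hat Q(t)=\sup_{[t_0,t]}\hat q$. Since $t_1\in D$, we have $Q(t_1)\ne\hat Q(t_1)$, say $x:=Q(t_1)>\hat Q(t_1)\ge b$. This supremum is attained as a value or as a left limit. Thus $q(\tau)=x$ for some instant $\tau=t$ or $\tau=t-$ with $t\in(t_0,t_1]$. Both $\lambda_\tau$ and $\hat\lambda_\tau$ are at most $\max\{\ell(r),x-r\}$ everywhere, and at least $\ell$ on $[\rho,\infty)$. On $[0,\rho]$ we have $\ell(r)\le x-r$. Consequently,
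\[
(\Pi_x\lambda_\tau)(r)=\max\{\ell(r),x-r\}=(\Pi_x\hat\lambda_\tau)(r)\qquad\text{for } r\ge0.
\]
Since $\Pi_x\lambda_\tau=\lambda_\tau$, the assertion holds with $\kappa=\hat\lambda_\tau$ and $\hat x=\hat q(\tau)<x$.
\end{proof}

\section{Preisach operator}\label{prei}

For a density $\psi:\R^L\times(0,\infty)\times\R\to\R$, the parameter-dependent Preisach operator is
\[
\cP(\bu)[q](t)=\int_0^\infty\!\!\int_0^{\lambda_t(r)}\psi(\bu(t),r,v)\dd v\dd r .
\]
Our standing assumption on the density is the following.

\begin{hyp}\label{H0}
For every $R>0$, the map $\bp\mapsto\psi(\bp,\cdot,\cdot)$ is continuous from $\R^L$ to $L^1((0,R)\times(-R,R))$.
\end{hyp}

The assumptions of \cite{KM} are stronger. They read as follows, with the bound $\|\nabla_\bu\psi\|\le K$ written in integrated form.

\begin{hyp}\label{H1}
The density is measurable, and for all $\bp,\hat\bp\in\R^L$ we have
\begin{enumerate}
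\item[$(i)$] $0\le\psi(\bp,r,v)\le\mu(r)$ a.e., where $M=\int_0^\infty\mu(r)\dd r<\infty$;
\item[$(ii)$] $|\psi(\bp,r,v)-\psi(\hat\bp,r,v)|\le K(r,v)\|\bp-\hat\bp\|$ a.e., where
\[
M_1=\int_0^\infty\!\!\int_{-\infty}^\infty K(r,v)\dd v\dd r<\infty.
\]
\end{enumerate}
\end{hyp}

Following \cite{bs}, it is useful to allow a more general dependence on the memory curve. An \emph{output functional} is a function $F:\R^L\times\Lambda\to\R$ which is continuous on $\R^L\times\Lambda(R)$ for every $R$. Its \emph{branches} are the functions
\[
x\mapsto F(\bp,\Pi_x\kappa),\qquad \bp\in\R^L,\ \kappa\in\Lambda.
\]
It defines the operator of Preisach type $(\bu,q)\mapsto F(\bu(\cdot),\lambda_\cdot)$. This operator maps $G_R([0,T];\R^L)\times G_R[0,T]$ continuously into $G_R[0,T]$, because $F$ is uniformly continuous on compact subsets of $\R^L\times\Lambda(R)$. The inversion problem is to find $q\in G_R[0,T]$ such that
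\begin{equation}\label{eqF}
F(\bu(t),\lambda_t)=w(t),\qquad t\in[0,T].
\end{equation}
Equation \eqref{eq} corresponds to
\begin{equation}\label{Fpsi}
F(\bp,\lambda)=\lambda(0)+\int_0^\infty\!\!\int_0^{\lambda(r)}\psi(\bp,r,v)\dd v\dd r.
\end{equation}
Under Hypothesis \ref{H0} this is an output functional, by the absolute continuity of the integral. If $\psi\ge0$, then
\begin{equation}\label{slope}
F(\bp,\Pi_y\kappa)-F(\bp,\Pi_x\kappa)\ge y-x\qquad\text{for } x\le y.
\end{equation}
If Hypothesis \ref{H1}\,(ii) holds, then
\begin{equation}\label{Fpar}
|F(\bp,\lambda)-F(\hat\bp,\lambda)|\le M_1\|\bp-\hat\bp\|.
\end{equation}

\section{Existence of the inverse}\label{inve}

We begin with step data. The compactness argument below is the usual one for regulated functions, cf.\ \cite{fr}.

\begin{lemma}\label{comp}
Let $F$ be an output functional whose branches are increasing bijections of $\R$. If $\bu,w$ are step functions, then \eqref{eqF} has a solution which is a step function. If step data $(\bu^k,w^k)$ converge uniformly, then these solutions $q^k$ have a uniformly convergent subsequence.
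\end{lemma}

\begin{proof}
On a common division for $\bu$ and $w$, we determine the values $q_n$ successively from
\begin{equation}\label{scheme}
F(\bu_n,\Pi_{q_n}\lambda^{n-1})=w_n.
\end{equation}

Let $(\bu^k,w^k)\to(\bu,w)$. Choose a compact set $U\subset\R^L$ containing all values of all $\bu^k$, and a bound $W$ for all $|w^k|$. For each $\bp\in U$, the inequalities
\[
F(\bp,\Pi_{-R}0)<-W,\qquad F(\bp,\Pi_R0)>W
\]
hold for some $R>0$. They persist for nearby $\bp$ and for larger $R$. Hence one $R$ serves for all $\bp\in U$, and we may assume $\lin\in\Lambda(R)$. By Lemma \ref{erase}, $\Pi_{\pm R}\kappa=\Pi_{\pm R}0$ for every $\kappa\in\Lambda(R)$. Induction in \eqref{scheme} now shows that $|q^k|\le R$ and that all memory curves stay in $\Lambda(R)$.

Fix $h\in(0,2R)$. By compactness there is $\eta>0$ such that
\[
F(\bp,\Pi_y\kappa)-F(\bp,\Pi_x\kappa)\ge\eta
\]
whenever $\bp\in U$, $\kappa\in\Lambda(R)$, $x,y\in[-R,R]$ and $y-x\ge h$. Choose $\sigma\in(0,\eta/2)$ such that $|F(\bp,\kappa)-F(\hat\bp,\kappa)|<\eta/2$ whenever $\kappa\in\Lambda(R)$, $\bp,\hat\bp\in U$ and $\|\bp-\hat\bp\|\le\sigma$. Split $[0,T)$ into finitely many intervals $I=[t_{i-1},t_i)$ on which $\bu$ and $w$ oscillate by at most $\sigma/2$. For all large $k$, the functions $\bu^k$ and $w^k$ oscillate by at most $\sigma$ on each of these intervals.

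We claim that $\osc_Iq^k<h$ for such $k$. We drop the index $k$ and suppose the contrary. Choose times $s<t$ in $I$ at which $q$ attains its minimum and maximum over $I$, in one order or the other. By Lemma \ref{sand}, $\lambda_t=\Pi_{q(t)}\lambda_s$. Therefore
\begin{equation}\label{oscF}
\begin{split}
\eta&\le|F(\bu(s),\Pi_{q(t)}\lambda_s)-F(\bu(s),\Pi_{q(s)}\lambda_s)|\\
&\le|w(t)-w(s)|+|F(\bu(s),\lambda_t)-F(\bu(t),\lambda_t)|<\eta,
\end{split}
\end{equation}
which is a contradiction.

Thus all but finitely many $q^k$ lie within distance $h$ of a bounded subset of a finite-dimensional space of step functions. As $h$ is arbitrarily small, the sequence is totally bounded.
\end{proof}

\begin{theorem}\label{crit}
For an output functional $F$, the following statements are equivalent.
\begin{enumerate}
\item[$(i)$] Every branch of $F$ is a bijection of $\R$.
\item[$(ii)$] Equation \eqref{eqF} has a unique solution $q\in G_R[0,T]$ for every $\lin\in\Lambda$, every constant $\bu$, and every $w\in G_R[0,T]$.
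\item[$(iii)$] Equation \eqref{eqF} has a unique solution $q\in G_R[0,T]$ for every $\lin\in\Lambda$, every $\bu\in G_R([0,T];\R^L)$, and every $w\in G_R[0,T]$.
\end{enumerate}
If they hold, then the map $(\bu,w)\mapsto q$ is continuous in the sup-norm.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii), and take $\lin=\kappa$, $\bu\equiv\bp$, $w\equiv y$. The initial value of the solution is a root of the equation $F(\bp,\Pi_x\kappa)=y$. Conversely, each root gives a constant solution. Hence there is exactly one root, and (i) follows.

Assume (i). Each branch is continuous, hence strictly monotone. The function $F(\bp,\Pi_1\kappa)-F(\bp,\Pi_0\kappa)$ is continuous and nonzero on each of the nested connected sets $\R^L\times\Lambda(R)$, so it has constant sign. After changing the signs of $F$ and $w$ if necessary, all branches are increasing.

Suppose that $q\ne\hat q$ are two solutions. Equation \eqref{eqF} passes to left limits. For the instant $\tau$ of Lemma \ref{branch} we therefore get
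\[
F(\bu(\tau),\Pi_x\kappa)=w(\tau)=F(\bu(\tau),\Pi_{\hat x}\kappa),\qquad x\ne\hat x,
\]
contrary to (i). This proves uniqueness.

To prove existence, approximate $(\bu,w)$ uniformly by step data. By Lemma \ref{comp}, a subsequence of the corresponding solutions converges. Its limit solves \eqref{eqF}, by the continuity of the direct operator. Uniqueness shows that the whole sequence converges to this solution $q$.

Finally, let arbitrary data $(\bu^k,w^k)$ with solutions $q^k$ converge to $(\bu,w)$. By the previous paragraph, there are step data within $1/k$ of $(\bu^k,w^k)$ whose solution is within $1/k$ of $q^k$. These step data converge to $(\bu,w)$, so their solutions converge to $q$. Hence $q^k\to q$.
\end{proof}

In view of \eqref{slope}, we obtain the following consequence.

\begin{corollary}\label{well}
Let $\psi\ge0$ satisfy Hypothesis \ref{H0}. Then for all $\bu\in G_R([0,T];\R^L)$ and $w\in G_R[0,T]$, Eq.~\eqref{eq} has a unique solution $q\in G_R[0,T]$, and $q$ depends continuously on $(\bu,w)$.
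\end{corollary}

Theorem \ref{crit} also applies to densities that change sign, and to equations without the term $q(t)$. For example, Corollary \ref{well} remains true if $\psi(\bp,r,v)\ge-\nu(r)$ with $\nu\ge0$ and $\int_0^\infty\nu(r)\dd r<1$, since the branches then have slope at least $1-\int_0^\infty\nu(r)\dd r$.

\section{Lipschitz continuity of the inverse}\label{lips}

From now on, $\psi\ge0$ satisfies Hypothesis \ref{H0}. We compare solutions of
\begin{equation}\label{two}
\begin{split}
q(t)+\cP(\bu)[q](t)&=w(t),\\
\hat q(t)+\cP(\hat\bu)[\hat q](t)&=\hat w(t),
\end{split}
\qquad t\in[0,T].
\end{equation}
For a fixed time $t$, and for $r\ge0$, $\bp\in\R^L$, put
\begin{equation}\label{dS}
d(r)=\lambda_t(r)-\hat\lambda_t(r),\qquad
S(\bp,r)=\int_r^\infty\!\!\int_{\hat\lambda_t(s)}^{\lambda_t(s)}\psi(\bp,s,v)\dd v\dd s.
\end{equation}
The next lemma bounds the error at level $r$ in terms of the errors present at higher levels at the same time $t$.

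\begin{lemma}\label{key}
Let $\bu=\hat\bu$, $q$, $\hat q$ be step functions satisfying \eqref{two}, let $\delta\ge|w-\hat w|_{[0,t]}$, and let $r\ge0$.
\begin{enumerate}
\item[$(i)$] If $d(r)\ge0$, then $d(r)+S(\bp,r)\le\delta$ for some $\bp\in\R^L$.
\item[$(ii)$] If $d(r)\le0$, then $d(r)+S(\bp,r)\ge-\delta$ for some $\bp\in\R^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (i), since (ii) follows by exchanging the inputs. Take a common division, and let $d_n,S_n$ be the quantities \eqref{dS} formed with $\lambda^n,\hat\lambda^n$. We use induction over the steps up to time $t$. For $n=-1$ we have $d_n=0$ and $S_n=0$. Let $n\ge0$ and $d_n(r)\ge0$.

Suppose first that $\lambda^n\le\lambda^{n-1}$ and $\hat\lambda^n\ge\hat\lambda^{n-1}$ on $[r,\infty)$. Then $0\le d_n(r)\le d_{n-1}(r)$. Since $\psi\ge0$, we also have $S_n(\bp,r)\le S_{n-1}(\bp,r)$ for all $\bp$. The assertion follows from the induction hypothesis.

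Otherwise there is $s\ge r$ with $\lambda^n(s)>\lambda^{n-1}(s)$ or $\hat\lambda^n(s)<\hat\lambda^{n-1}(s)$. By \eqref{Pi}, $\lambda^n(s)=q_n-s$ or $\hat\lambda^n(s)=\hat q_n+s$. By \eqref{mono}, either $\lambda^n$ has slope $-1$ on $[0,s]$, or $\hat\lambda^n$ has slope $1$ there. In both cases $d_n$ is nonincreasing on $[0,r]$, and hence nonnegative there. It follows that
\[
d_n(r)+S_n(\bu_n,r)\le d_n(0)+S_n(\bu_n,0)=w_n-\hat w_n\le\delta.\qedhere
\]
\end{proof}

Thus a positive error can be amplified only by negative ones, and conversely. The best way of alternating the signs is a problem for a planar switched linear system. We solve it with an explicit Lyapunov function, in the spirit of the extremal norms of Barabanov \cite{bar}. We write $d^\pm=\max\{\pm d,0\}$.

\begin{lemma}\label{lyap}
Let $\mu\ge0$ have integral $M<\infty$ over $(0,\infty)$, let $\delta>0$, and let $d:[0,\infty)\to\R$ be continuous with bounded support. Put
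\begin{equation}\label{AB}
A(r)=\delta+\int_r^\infty\mu(s)d^-(s)\dd s,\qquad B(r)=\delta+\int_r^\infty\mu(s)d^+(s)\dd s.
\end{equation}
If $-B\le d\le A$ on $[0,\infty)$, then $|d(0)|\le C(M)\delta$, with $C(M)$ given by \eqref{C}.
\end{lemma}

\begin{proof}
Define a symmetric function $\Phi$ on $(0,\infty)^2$ by setting, for $a\ge b$,
\[
\Phi(a,b)=\begin{cases}2b\exp\big(\frac{a}{2b}-1\big)&\text{if } b\le a\le2b,\\[1mm] a&\text{if } a\ge2b.\end{cases}
\]
In the first region, with $z=a/b\in[1,2]$, the partial derivatives satisfy
\[
b\,\Phi_a=\tfrac12\Phi,\qquad a\,\Phi_b=\tfrac12z(2-z)\,\Phi.
\]
Hence $(\Phi_a,\Phi_b)=(1,0)$ for $z=2$, and $\Phi_a=\Phi_b$ for $z=1$, so that $\Phi$ is of class $C^1$. In both regions, and therefore everywhere, we have
\begin{equation}\label{Phi}
\Phi\ge\max\{a,b\},\qquad 0\le b\,\Phi_a\le\tfrac12\Phi,\qquad 0\le a\,\Phi_b\le\tfrac12\Phi.
\end{equation}
Here the first inequality follows from $\e^{y-1}\ge y$.

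By assumption $d^-\le B$ and $d^+\le A$, and at each point at most one of $d^-,d^+$ is nonzero. Therefore
\[
-\frac{\mathrm{d}}{\mathrm{d}r}\Phi(A,B)=\mu\,\big(d^-\Phi_a(A,B)+d^+\Phi_b(A,B)\big)\le\frac\mu2\,\Phi(A,B)\quad\text{a.e.}
\]
For large $r$ we have $\Phi(A,B)=\Phi(\delta,\delta)=2\delta\e^{-1/2}$. Integration gives
\[
\Phi(A(0),B(0))\le2\delta\,\e^{(M-1)/2},
\]
which proves the assertion for $M\ge1$.

Let $M<1$. By \eqref{Phi}, $\Phi(a+\sigma b,b)\le\e^{\sigma/2}\Phi(a,b)$ for $\sigma\ge0$. Taking $\sigma=1-M$, we obtain
\[
A(0)+(1-M)B(0)\le\e^{(1-M)/2}\,\Phi(A(0),B(0))\le2\delta.
\]
Since $B(0)\ge\delta$, this yields $A(0)\le(1+M)\delta$. The same bound holds for $B(0)$ by symmetry.
\end{proof}

We can now prove our main estimate.

\begin{theorem}\label{main}
Let Hypothesis \ref{H1} hold, and let $\bu,\hat\bu\in G_R([0,T];\R^L)$ and $w,\hat w\in G_R[0,T]$. Then Eqs.~\eqref{two} have unique solutions $q,\hat q\in G_R[0,T]$, and for every $t\in[0,T]$,
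\begin{equation}\label{new}
|q(t)-\hat q(t)|\le C(M)\big(|w-\hat w|_{[0,t]}+M_1\|\bu-\hat\bu\|_{[0,t]}\big),
\end{equation}
where $C(M)=1+M$ for $M\le1$ and $C(M)=2\e^{(M-1)/2}$ for $M\ge1$.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Corollary \ref{well}. By \eqref{Fpar}, the function $\hat q+\cP(\bu)[\hat q]$ differs from $\hat w$ on $[0,t]$ by at most $M_1\|\bu-\hat\bu\|_{[0,t]}$. It is therefore enough to treat the case $\hat\bu=\bu$. We may also assume that $\bu,q,\hat q$ are step functions. Indeed, if we approximate them uniformly and define new right-hand sides by \eqref{two}, then these converge uniformly to $w,\hat w$.

Let $\delta>|w-\hat w|_{[0,t]}$. Hypothesis \ref{H1}\,(i) gives, for every $\bp$,
\[
-\int_r^\infty\mu(s)d^-(s)\dd s\le S(\bp,r)\le\int_r^\infty\mu(s)d^+(s)\dd s.
\]
Lemma \ref{key} thus implies $-B\le d\le A$, with $A,B$ as in \eqref{AB}. By Lemma \ref{lyap}, $|q(t)-\hat q(t)|=|d(0)|\le C(M)\delta$.
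\end{proof}

Lemma \ref{key} also settles two other natural classes of densities.

\begin{theorem}\label{vari}
Let Hypothesis \ref{H0} hold, let $\mu\ge0$ have integral $M<\infty$, and let $\psi_0(r,v)\ge0$ be integrable on bounded sets. Solutions of \eqref{two} with $\hat\bu=\bu$ satisfy $|q(t)-\hat q(t)|\le c\,|w-\hat w|_{[0,t]}$, where
\begin{enumerate}
\item[$(i)$] $c=1+M$, if $\psi(\bp,r,v)=b(\bp)\psi_0(r,v)$ with $0\le b\le1$ and $\psi_0(r,v)\le\mu(r)$;
\item[$(ii)$] $c=2\e^M$, if $\psi_0(r,v)\le\psi(\bp,r,v)\le\psi_0(r,v)+\mu(r)$.
\end{enumerate}
If Hypothesis \ref{H1}\,(ii) holds as well, then \eqref{new} is valid with $c$ in place of $C(M)$.
\end{theorem}

\begin{proof}
We make the same reductions and choose $\delta$ as in the preceding proof. Let $S_0(r)$ be the integral in \eqref{dS} with $\psi_0$ in place of $\psi$.

(i) Here $S(\bp,r)=b(\bp)S_0(r)$, so Lemma \ref{key} gives
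\[
-\delta-S_0^+\le d\le\delta+S_0^-.
\]
The function $S_0$ is absolutely continuous and vanishes for large $r$. On the set $\{S_0>0\}$ we have $d\le\delta$, hence $-S_0'\le\mu d^+\le\mu\delta$ a.e. It follows that $S_0\le M\delta$. Symmetrically $S_0\ge-M\delta$, and thus $|d(0)|\le(1+M)\delta$.

(ii) With $A,B$ as in \eqref{AB}, Lemma \ref{key} gives
\begin{equation}\label{dS0}
d+S_0\le A\ \text{ where } d\ge0,\qquad d+S_0\ge-B\ \text{ where } d\le0.
\end{equation}
Given $r$, let $r'$ be the first point of $[r,\infty)$ at which $d\ge0$. Then
\[
S_0(r)\le S_0(r')\le A(r')\le A(r).
\]
Symmetrically $S_0\ge-B$. Inserting these bounds into \eqref{dS0}, we get
\[
|d(r)|\le A(r)+B(r)=2\delta+\int_r^\infty\mu(s)|d(s)|\dd s.
\]
Gronwall's lemma yields $|d(0)|\le2\e^M\delta$.
\end{proof}

Part (i) concerns the equation $q+b(t)\cP[q]=w$, $0\le b\le\bar b$, studied in \cite{KK}. After rescaling, it replaces the constant $\e^{\bar bM}$ found there by $1+\bar bM$. Part (ii) with $\mu=0$ recovers the constant $2$ of \cite{bv}.

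\section{Optimality}\label{opti}

None of the constants of Section \ref{lips} can be lowered, even for a prescribed majorant, a scalar parameter and zero initial memory.

\begin{theorem}\label{sharp}
Let $\lin=0$ and $L\ge1$, let $\mu\ge0$ have integral $M\in(0,\infty)$, and let $c<C(M)$. For each of the following two statements there exist a density satisfying Hypothesis \ref{H1} with this $\mu$, and solutions of \eqref{two}, for which the statement is true.
\begin{enumerate}
\item[$(i)$] The data are continuous, $\bu=\hat\bu$, and $|q(T)-\hat q(T)|>c\,|w-\hat w|_{[0,T]}$.
\item[$(ii)$] We have $w=\hat w$ and $|q(T)-\hat q(T)|>c\,M_1\|\bu-\hat\bu\|_{[0,T]}$.
\end{enumerate}
The constants $1+M$ and $2\e^M$ in Theorem \ref{vari} are also the smallest possible for this $\mu$.
\end{theorem}

\begin{proof}
The densities will depend only on the first component $u$ of the parameter, so we take $L=1$. After rescaling time we may take $T=N$, an integer to be chosen. Step functions refer to the division $s_n=n$.

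\emph{Step 1: the inputs.} Let $m_0,\dots,m_{N-1}>0$ have sum less than $M$. Since $r\mapsto\int_r^\infty\mu$ is continuous, there are numbers $r_0>\dots>r_N>0$ and compact intervals $I_j\subset(r_{j+1},r_j)$ with $\int_{I_j}\mu=m_j$ for $j=0,\dots,N-1$. Given $x_0,\dots,x_N>0$ and a small $\eps>0$, put
\[
\hat q_0=r_0,\qquad \hat q_n=\hat q_{n-1}+2(-1)^nr_n,\qquad q_n=\hat q_n+\eps(-1)^nx_n.
\]
By \eqref{Pi} and induction, step $n$ replaces the memory curve of $\hat q$ by $\hat q_n-(-1)^nr$ on $[0,r_n]$ and leaves it unchanged elsewhere. The same holds for $q$, with each $r_n$ shifted by $O(\eps)$. For small $\eps$, and for $r\in I_j$, we therefore have
\begin{equation}\label{curves}
\hat\lambda_n(r)=\hat q_i-(-1)^ir,\qquad \lambda_n(r)=q_i-(-1)^ir,\qquad i=\min\{j,n\}.
\end{equation}
In particular, $\lambda_n-\hat\lambda_n=\eps(-1)^jx_j$ on $I_j$ for all $n\ge j$. All the curves are bounded by $R=r_0+1$.

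\emph{Step 2: the density.} Take a smooth even function $\phi:\R\to[0,1]$ which is nonincreasing on $[0,\infty)$, equal to $1$ near $0$, and supported in $(-\frac14,\frac14)$. Let $E_n$ be the union of the $I_j$ with $j<n$ and $n-j$ odd. Put
\begin{equation}\label{dens}
\psi(u,r,v)=\mu(r)\,\chi_{[-R,R]}(v)\sum_{n=1}^N\phi(u-n)\,\chi_{E_n}(r).
\end{equation}
Hypothesis \ref{H1} holds with $K=\max|\phi'|\,\mu(r)\chi_{[-R,R]}(v)$. Take $u_n=\hat u_n=n$ and define $w,\hat w$ by \eqref{two}. By \eqref{curves},
\begin{equation}\label{wdiff}
w_n-\hat w_n=\eps(-1)^n\Big(x_n-\sum_{j<n,\ n-j\text{ odd}}m_jx_j\Big).
\end{equation}
We choose
\[
x_0=1,\qquad x_1=1+m_0,\qquad x_n=x_{n-2}+m_{n-1}x_{n-1}\quad(n\ge2).
\]
Then the bracket in \eqref{wdiff} equals $1$ for every $n$. Hence $|w-\hat w|_{[0,T]}=\eps$, whereas $|q(T)-\hat q(T)|=\eps x_N$.

We claim that $x_N>c$ for suitable $N$ and $m_j$. If $M\le1$, take $N=1$ and $m_0$ close to $M$. If $M>1$, fix $\sigma\in(0,M-1)$ with $2\e^{\sigma/2}>c$. For $N\ge3$ put $\gamma=\e^{\sigma/(2N)}$ and
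\[
m_0=\gamma-1,\qquad m_1=\dots=m_{N-2}=\gamma-\gamma^{-1},\qquad m_{N-1}=1.
\]
Then $x_n=\gamma^n$ for $n\le N-1$, and $x_N=\gamma^{N-2}+\gamma^{N-1}$. As $N\to\infty$, we have $\sum_jm_j\to1+\sigma<M$ and $x_N\to2\e^{\sigma/2}>c$. The claim follows.

\emph{Step 3: proof of (i).} Let now $u(t)=\hat u(t)=t$. Let $\hat q$ be continuous, equal to $\hat q_n$ for $|t-n|\le\frac14$, and affine in between. Put
\[
q(t)=\hat q(t)+\eps\sum_{n=0}^N(-1)^nx_n\phi(t-n).
\]
Both inputs are monotone on each interval $[n-1,n]$. By Lemma \ref{sand}, their memory curves at integer times are those of Step 1, and at intermediate times they lie between the two neighbouring curves. Hence $\lambda_t-\hat\lambda_t=\eps(-1)^jx_j$ on $I_j$ for all $t\ge j$. The computation \eqref{wdiff} gives
\[
w(t)-\hat w(t)=\eps(-1)^n\phi(t-n)\qquad\text{for } |t-n|\le\tfrac14.
\]
At all other times $q=\hat q$ and the density vanishes, so $w=\hat w$. This proves (i).

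\emph{Step 4: proof of (ii).} We return to step functions. Put $\beta=r_0-\max I_0>0$. By \eqref{curves}, the rectangle $Z=I_0\times(0,\beta)$ lies below both memory curves at all times. Take a smooth $1$-periodic function $\vartheta:\R\to[0,1]$ with $|\vartheta'|\le1$ and $\vartheta(s)=\frac12+s$ near $0$. For $k\in\N$, replace the density \eqref{dens} on $Z$ by $\mu(r)\vartheta(ku)$. This does not affect \eqref{wdiff}. Hypothesis \ref{H1} now holds with $M_1=M_1^0+k\beta m_0$, where $M_1^0$ is the constant from Step 2. Keep $u_n=n$, but take
\[
\hat u_n=n+\frac{\eps(-1)^n}{k\beta m_0}.
\]
For small $\eps$, this changes the density only on $Z$, and it adds exactly $\eps(-1)^n$ to $\hat w_n$. Thus $\hat w=w$, while
\[
M_1|u-\hat u|_{[0,T]}=\eps\Big(1+\frac{M_1^0}{k\beta m_0}\Big).
\]
Since $x_N>c$, statement (ii) holds for large $k$.

\emph{Step 5: the constants in Theorem \ref{vari}.} For $N=1$, the density \eqref{dens} has the product form of Theorem \ref{vari}\,(i), and $x_1=1+m_0$ can be made arbitrarily close to $1+M$.

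For Theorem \ref{vari}\,(ii), take $N=2k+1$. Let $m_j=m$ for the $k$ odd indices $j<N$, where $km<M$, and let the remaining $m_j$ be small. Fix $\zeta\in(0,1)$ and put
\[
x_{2i}=\zeta,\qquad x_{2i+1}=(2-\zeta)(1+m)^i,\qquad p_0=1-\zeta,\qquad p_{2i}=m\,x_{2i-1}\ \ (i\ge1).
\]
For even $j<N$, consider the strip
\[
Z_j=\{(r,v):\ r\in I_j,\ \hat q_j-r<v<q_j-r\}.
\]
Let $\psi_0$ be constant on each $Z_j$, with integral $\eps p_j$, and zero elsewhere. Let $\psi$ be the sum of $\psi_0$ and the density \eqref{dens} with only the even $n$ retained. Take $u_n=\hat u_n=n$.

For $n\ge j$, the strip $Z_j$ is the region between $\hat\lambda_n$ and $\lambda_n$ over $I_j$. For $n<j$ and small $\eps$, it does not meet the region between these curves. This follows from \eqref{curves}: for even $n<j$ we have $\hat q_n>\hat q_j$, and for odd $n<j$ we have $\hat q_n+r\le\hat q_{j-1}+r<\hat q_j-r$ on $I_j$. Consequently,
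\begin{align*}
w_{2i}-\hat w_{2i}&=\eps\Big(\zeta+\sum_{l=0}^ip_{2l}-m\sum_{l=1}^ix_{2l-1}\Big)=\eps,\\
w_{2i+1}-\hat w_{2i+1}&=\eps\Big(-x_{2i+1}+\sum_{l=0}^ip_{2l}\Big)=-\eps.
\end{align*}
The error is thus amplified by the factor $x_N=(2-\zeta)(1+m)^k$. This tends to $2\e^M$ as $\zeta\to0$, $k\to\infty$ and $km\to M$.
\end{proof}

\section{Higher regularity}\label{regu}

The exponential amplification occurs only when two solutions are compared. It does not affect the regularity of a single solution. The last inequality below was obtained in \cite[Section 5]{KM} under the full Hypothesis \ref{H1} and with an additional factor $\e^M$.

\begin{proposition}\label{reg}
Let $F$ satisfy the conditions of Theorem \ref{crit}. If $\bu$ and $w$ are continuous, then so is the solution $q$ of \eqref{eqF}.

If $\psi\ge0$ satisfies Hypotheses \ref{H0} and \ref{H1}\,(ii), then for arbitrary right-continuous regulated data the solution of \eqref{eq} satisfies
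\begin{equation}\label{osc}
\osc_Iq\le\osc_Iw+M_1\osc_I\bu
\end{equation}
on every interval $I\subset[0,T]$. In particular, $\Var q\le\Var w+M_1\Var\bu$. If $\bu$ and $w$ are absolutely continuous, then so is $q$, and
\[
|\dot q(t)|\le|\dot w(t)|+M_1\|\dot\bu(t)\|\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Let the data be continuous and $t>0$. By \eqref{jump},
\[
F(\bu(t),\Pi_{q(t)}\lambda_{t-})=w(t)=F(\bu(t),\Pi_{q(t-)}\lambda_{t-}).
\]
Branches are injective, so $q(t)=q(t-)$.

By Corollary \ref{well}, it suffices to prove \eqref{osc} for step data. Choose times $s\le t$ in $I$ at which $q$ attains its two extreme values over $I$. Arguing as in \eqref{oscF} and using \eqref{slope} and \eqref{Fpar}, we find
\[
|q(t)-q(s)|\le|F(\bu(s),\lambda_t)-F(\bu(s),\lambda_s)|\le|w(t)-w(s)|+M_1\|\bu(t)-\bu(s)\|.
\]
This proves \eqref{osc}. Summing over the intervals of a division gives the bound for the variation. For absolutely continuous data, \eqref{osc} implies
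\[
|q(t)-q(s)|\le\int_s^t\big(|\dot w(\tau)|+M_1\|\dot\bu(\tau)\|\big)\dd\tau\qquad\text{for all } s<t,
\]
and the remaining assertions follow.
\end{proof}

\end{document}
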